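\documentclass[aps,prd,nofootinbib,floatfix,amsmath,amssymb]{revtex4}

\begin{document}

\title{\boldmath Two-loop prediction of $h\to\gamma Z$ from $h\to\gamma\gamma$ in models with inert doublets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the relation between the $h\to\gamma Z$ and $h\to\gamma\gamma$ amplitudes at leading two-loop order in the scalar couplings, for any number of heavy inert doublets. The short-distance $h\gamma Z$ vertex is fixed by the diphoton one except for a single diagram, which we calculate. For each unmixed doublet this diagram equals its one-loop diphoton amplitude times its contribution to $\Delta\rho$, whatever the ratios of the inert masses. In the model with two inert doublets and $S_3$ symmetry, the limit on $\Delta\rho$ then implies $\sqrt{R_{\gamma Z}}\simeq0.371\sqrt{R_{\gamma\gamma}}+0.583\sqrt{R_{WW}}+0.046\sqrt{R_{\tau\tau}}$ for the signal strengths. The slope of the correlation between the two radiative channels, which at one loop we confine between 0.37 and 0.42, becomes $0.371+0.026\,\lambda_5$ for heavy doublets without internal splittings, where $\lambda_5$ is their coupling to the Higgs doublet.
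\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Large Hadron Collider (LHC) now measures the diphoton rate of the Higgs boson $h$ to about ten percent, and is becoming sensitive to $h\to\gamma Z$. Relative to the standard model (SM), ATLAS finds $R_{\gamma\gamma}=1.04^{+0.10}_{-0.09}$~\cite{ATLASgg} and $R_{\gamma Z}=1.3^{+0.6}_{-0.5}$~\cite{ATLASZg}, and CMS finds $R_{\gamma Z}=1.10^{+0.52}_{-0.61}$~\cite{CMSZg}. Both decays start at one loop, so a relation between them tests the nature of any new charged particle.

Inert scalar doublets, which provide dark matter candidates, give such a relation. It was observed numerically for one inert doublet in Ref.~\cite{Swiezewska}. Fortes, Machado, Monta\~no and Pleitez~\cite{Fortes} studied the model with two inert doublets and an $S_3$ symmetry (IDM$S_3$). They found a correlation almost independent of the masses, and used it to predict $R_{\gamma Z}=0.96$, $1.05$ and $1.16$ from $R_{\gamma\gamma}=0.91$, $1.14$ and $1.40$. Other models with two inert doublets were scanned in Refs.~\cite{Ahriche1,Ahriche2}. All these are one-loop results.

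The scalar couplings of these models can be much larger than the gauge couplings. Their leading two-loop effects on $h\to\gamma\gamma$ were calculated by Degrassi and Slavich~\cite{DS} for the aligned two-doublet model, and by Aiko, Braathen and Kanemura~\cite{ABK} for one inert doublet. Both groups found them to be significant. For $h\to\gamma Z$ the two-loop electroweak corrections are known in the SM~\cite{SMew}, and the one-loop amplitude is known in the SM effective field theory~\cite{DG,Bellafronte}. We know of no counterpart of Refs.~\cite{DS,ABK} for this channel. Their method, the low-energy theorem~\cite{KS}, is not sufficient here, because a constant Higgs field does not distinguish the physical $h\gamma Z$ operator from one that vanishes for a real photon.

Here we obtain the missing two-loop vertex, and with it the relation between the two decays at the order of Refs.~\cite{DS,ABK}, for any number of inert doublets. The new results are Eqs.~(\ref{Omega-general}) and (\ref{Omega}) and their consequences, Eqs.~(\ref{sumrule})--(\ref{slope2}). The calculation is guided by an idea from composite Higgs models, where a left-right parity~\cite{Agashe} relates the local $h\gamma Z$ and $h\gamma\gamma$ couplings~\cite{Azatov,Pomarol}. A general inert potential breaks that parity, and we calculate the effect of the breaking.

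In Sec.~\ref{sec:model} we define the models. In Sec.~\ref{sec:ratios} we derive the relation between the two ratios and apply it to the IDM$S_3$. Our conclusions are in Sec.~\ref{sec:con}. The appendices contain the one-loop form factors and the two-loop calculation.

\section{The Model}
\label{sec:model}

We take an active doublet $S$ and $N$ inert doublets $D_i$ with the same hypercharge. The $D_i$ are the only fields odd under an unbroken $Z_2$ symmetry, so they do not couple to fermions. We write
\begin{equation}
S=\begin{pmatrix}G^+\\ (\varphi+h+iG^0)/\sqrt2\end{pmatrix},\qquad
D_i=\begin{pmatrix}h_i^+\\ n_i/\sqrt2\end{pmatrix},\qquad n_i=H_i^0+iA_i^0,
\end{equation}
where $\varphi$ is a background field, equal to $v\simeq246$ GeV in the vacuum.

It is convenient to identify a complex $N$-vector with the real $2N$-vector of its real and imaginary parts. Multiplication by $i$ becomes the matrix $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and a complex matrix $B$ becomes ${\rm Re}B+J\,{\rm Im}B$. All traces are taken in this real space. With $z_i=S^\dagger D_i$, the general renormalizable potential is
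\begin{equation}\label{potential}
V=\mu_s^2S^\dagger S+\lambda_4(S^\dagger S)^2+D_i^\dagger\big(\mu^2_{ij}+\Lambda_{ij}S^\dagger S\big)D_j+z^TKz+V_4(D).
\end{equation}
Here $\mu^2$ and $\Lambda$ are Hermitian, $K$ is a real symmetric $2N\times2N$ matrix, and $V_4$ is quartic in the inert doublets. The charged and neutral mass matrices are
\begin{equation}\label{masses}
M_+^2=\mu^2+\tfrac12\Lambda\varphi^2,\qquad M_0^2=M_+^2+\Delta,\qquad \Delta=\tfrac12K\varphi^2 .
\end{equation}
We use the basis in which $M_+^2={\rm diag}(m_i^2)$ at $\varphi=v$. We call the doublets \emph{unmixed} if $\Lambda$ and $K$ are also diagonal. In that case the entries of $\Delta$ are $\Delta_{H_i}=m_{H_i}^2-m_i^2$ and $\Delta_{A_i}=m_{A_i}^2-m_i^2$.

A single inert doublet is always unmixed, after a rephasing. In the notation of Ref.~\cite{Fortes}, the IDM$S_3$ has $N=2$ and
\begin{equation}\label{S3}
\Lambda_{ij}=\lambda_5\delta_{ij},\qquad
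\Delta_{H_i}=\tfrac12(\lambda_7+2\lambda_6)v^2,\qquad
\Delta_{A_i}=\tfrac12(\lambda_7-2\lambda_6)v^2 .
\end{equation}
We allow real soft terms that break $S_3$. They are diagonalized by an orthogonal rotation of the $D_i$, which preserves Eq.~(\ref{S3}). The IDM$S_3$ is therefore unmixed, with independent masses $m_1$ and $m_2$.

Let $\bar c=g/\sqrt{g^2+g'^2}$. In a background of photon and $Z$ fields, the upper components of all the doublets have covariant derivative $\partial_\mu-ia_\mu$ and the lower ones $\partial_\mu-ib_\mu$, where
\begin{equation}\label{ab}
a_\mu=eA_\mu+g\Big(\bar c-\frac1{2\bar c}\Big)Z_\mu,\qquad b_\mu=-\frac{g}{2\bar c}Z_\mu .
\end{equation}
The cubic scalar vertices that contain inert fields are $h\,h^+h^-$, $h\,nn$, $G^0nn$ and
\begin{equation}\label{V3}
V_3=\varphi\,n^TKw,\qquad w_i=G^-h_i^+ .
\end{equation}

\section{Ratios $R_{\gamma\gamma}$ and $R_{\gamma Z}$}
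\label{sec:ratios}

We normalize the widths as
\begin{equation}
\Gamma_{\gamma\gamma}=\frac{G_F\alpha^2m_h^3}{128\sqrt2\pi^3}|{\cal A}_{\gamma\gamma}|^2,\qquad
\Gamma_{\gamma Z}=\frac{G_F^2m_W^2\alpha m_h^3}{64\pi^4}\Big(1-\frac{m_Z^2}{m_h^2}\Big)^3|{\cal A}_{\gamma Z}|^2 .
\end{equation}
The same measured $\alpha$, $G_F$ and masses are used in the model and in the SM, and $c_W\equiv m_W/m_Z$. Let $\kappa_{\gamma V}={\cal A}_{\gamma V}/{\cal A}^{\rm SM}_{\gamma V}$ for $V=\gamma,Z$, and let $\kappa_W$ and $\kappa_f$ be the $hWW$ and $hf\bar f$ couplings relative to the SM. For a given production mode, the ratios $R_{\gamma V}$, $R_{WW}$ and $R_{\tau\tau}$ equal $\kappa^2_{\gamma V}$, $\kappa_W^2$ and $\kappa_f^2$ times a common factor.

We will show that, through leading two-loop order,
\begin{eqnarray}
{\cal A}_{\gamma\gamma}&=&\kappa_WA_1(0)+\frac43\kappa_fA_{1/2}(0)+X,\label{Agg}\\
{\cal A}_{\gamma Z}&=&\kappa_W\,\bar c\,A_1(m_Z^2)+\kappa_f\Big(\frac{4\bar c}3-\frac5{6\bar c}\Big)A_{1/2}(m_Z^2)
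+\Big(\bar c-\frac1{2\bar c}\Big)(X+\delta X)-\frac{\Omega}{2\bar c},\label{AgZ}
\end{eqnarray}
with the same $X$ in both lines and with $\delta X$ and $\Omega$ given below. The $W$, top and scalar form factors $A_1$, $A_{1/2}$ and $A_0$ are listed in Appendix~\ref{app:ff}.

We use the masses of Ref.~\cite{Fortes}: $m_h=125.09$, $m_W=80.385$, $m_Z=91.1876$ and $m_t=173.07$ GeV. Then
\begin{equation}\label{numbers}
A_1(0)=-8.327,\quad A_1(m_Z^2)=-6.612,\quad A_{1/2}(0)=1.376,\quad A_{1/2}(m_Z^2)=1.414,
\end{equation}
so that ${\cal A}^{\rm SM}_{\gamma\gamma}=-6.492$ and ${\cal A}^{\rm SM}_{\gamma Z}=-5.504$. We omit the lighter fermions and the purely SM radiative corrections, which change the numerical coefficients below at the percent level.

At one loop, Eqs.~(\ref{Agg}) and (\ref{AgZ}) are the known amplitudes, with $\kappa_W=\kappa_f=1$, $\bar c=c_W$, $\Omega=0$ and
\begin{equation}\label{X1}
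X=3\sum_iX_iA_0(0;m_i),\qquad
\delta X=3\sum_iX_i\big[A_0(m_Z^2;m_i)-A_0(0;m_i)\big],\qquad
X_i\equiv\frac{\Lambda_{ii}v^2}{6m_i^2}.
\end{equation}
Since $A_0\to1/3$ at large mass, $X_i$ is the diphoton amplitude of a heavy doublet.

In Appendix~\ref{app:ff} we prove that $U(m)=A_0(m_Z^2;m)/A_0(0;m)$ decreases strictly to 1 for $m>m_h/2$. In the IDM$S_3$ the $X_i$ have a common sign, so $1+\delta X/X$ is a weighted mean $\bar U$ of the $U(m_i)$. For $m_{1,2}\geq80$ GeV and any $\lambda_5\neq0$ this gives
\begin{equation}\label{slope1}
\frac{\kappa_{\gamma Z}-1}{\kappa_{\gamma\gamma}-1}=0.371\,\bar U,\qquad 1<\bar U\leq U(80\ {\rm GeV})=1.137\qquad\mbox{(one loop)}.
\end{equation}
This explains the nearly constant correlation seen in Ref.~\cite{Fortes}.

We now go to two loops. Let $M$ be the scale of the inert masses, and $\lambda$ the size of the couplings in $\Lambda$, $K$ and $V_4$, with $\lambda v^2\lesssim M^2$. Let $m$ stand for $m_h$, $m_W$, $m_Z$ or $m_t$. By \emph{leading two-loop order} we mean the terms of order $\lambda/16\pi^2$ in ${\cal A}_{\gamma V}$ that survive when $m\to0$ at fixed $v$, $M$ and ratios of the light masses. These are the terms kept for the diphoton channel in Refs.~\cite{DS,ABK}. The remaining electroweak two-loop terms are of order $m^2/16\pi^2v^2$, up to logarithms.

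In the large-mass expansion~\cite{Smirnov}, subgraphs that contain all the inert lines are expanded in the light masses and momenta and become local vertices. Because of the $Z_2$ symmetry, inert lines form closed loops. There are thus two kinds of two-loop contribution: a one-loop local vertex combined with a loop of SM particles, and a two-loop local $h\gamma V$ vertex.

Consider the first kind. The one-loop local vertices form a gauge-invariant Lagrangian for $S$ and the gauge fields, so the SM loop can be evaluated in the unitary gauge. The terms without derivatives only change the Higgs self-couplings once $v$ and $m_h$ are fixed, and these couplings do not enter the one-loop diagrams. The terms with four or more derivatives, inserted in an SM loop, give at most $m^2/16\pi^2v^2$. We are left with the terms with two covariant derivatives,\footnote{Mixed doublets with CP violation can also generate $Z^\mu\partial_\mu\varphi$ times a function of $\varphi$. A $\varphi$-dependent rephasing of $S$ turns this into pseudoscalar Yukawa couplings. The resulting parity-odd amplitude does not interfere in the widths and is negligible at this order.}
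\begin{equation}\label{L2}
{\cal L}_2=\frac12Z_h(\varphi)(\partial\varphi)^2+\frac{g^2}4v_W^2(\varphi)W_\mu^+W^{-\mu}+\frac{g^2}{8\bar c^2}v_Z^2(\varphi)Z_\mu Z^\mu .
\end{equation}
The fermion masses remain proportional to $\varphi$, and $\sqrt2G_F=1/v_W^2$. Hence, at $\varphi=v$,
\begin{equation}\label{kappas}
\kappa_W=\frac{1}{\sqrt{Z_h}}\frac{dv_W}{d\varphi},\qquad
\kappa_f=\frac{v_W}{v\sqrt{Z_h}},\qquad
1+\Delta\rho=\frac{v_W^2}{v_Z^2},\qquad
\bar c^2=\frac{c_W^2}{1+\Delta\rho}.
\end{equation}
The gauge self-couplings keep their Yang--Mills form, with $g_{ZWW}=g\bar c$. For such couplings the unitary-gauge $W$ loop is finite and proportional to $g_{hWW}g_{ZWW}A_1(m_Z^2)$, with no relation needed between $m_W$, $m_Z$ and $\bar c$; see Eqs.~(14) and (20) of Ref.~\cite{Hue}. The top loop is proportional to $\kappa_f$ and to the vector coupling of the top quark. This establishes the $W$ and top terms in Eqs.~(\ref{Agg}) and (\ref{AgZ}).

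For unmixed doublets, the functions in Eq.~(\ref{L2}) follow from the standard one-loop self-energies~\cite{BHR,DS,ABK}, evaluated with the masses of Eq.~(\ref{masses}):
\begin{eqnarray}
Z_h&=&1+\frac1{48\pi^2\varphi^2}\sum_i\bigg[\frac{2(m_i^2-\mu_{ii}^2)^2}{m_i^2}+\frac{(m_{H_i}^2-\mu_{ii}^2)^2}{m_{H_i}^2}+\frac{(m_{A_i}^2-\mu_{ii}^2)^2}{m_{A_i}^2}\bigg],\nonumber\\
v_W^2&=&\varphi^2+\frac1{16\pi^2}\sum_i\big[{\cal F}(m_i^2,m_{H_i}^2)+{\cal F}(m_i^2,m_{A_i}^2)\big],\qquad
v_Z^2=\varphi^2+\frac1{16\pi^2}\sum_i{\cal F}(m_{H_i}^2,m_{A_i}^2),\label{selfenergies}\\
{\cal F}(x,y)&=&\frac{x+y}2-\frac{xy}{x-y}\ln\frac xy=\frac12\int_0^\infty t^2dt\Big(\frac1{t+x}-\frac1{t+y}\Big)^2.\nonumber
\end{eqnarray}
In particular $\Delta\rho=\sum_i\Delta\rho_i$, with
\begin{equation}\label{rho}
\Delta\rho_i=\frac{\Delta_{H_i}\Delta_{A_i}}{16\pi^2v^2}\int_0^\infty\frac{t^2\,dt}{(t+m_i^2)^2(t+m_{H_i}^2)(t+m_{A_i}^2)} .
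\end{equation}

Consider next the local $h\gamma V$ vertex. An internal gauge boson or fermion costs further SM couplings. The vertex can therefore be calculated in the scalar theory, with $a_\mu$ and $b_\mu$ as external fields and with massless $h$, $G^0$ and $G^\pm$. Put $\varphi=v(1+\eta)$. The gauge symmetry associated with $a_\mu$ is unbroken, so $a_\mu$ appears only through its field strength $a_{\mu\nu}$. Up to total derivatives, the Euclidean terms linear in $\eta$, with two gauge fields and two derivatives, that can contain a photon are
\begin{equation}\label{Llocal}
{\cal L}_E=-\frac{\eta}{32\pi^2}\Big(X\,a_{\mu\nu}a_{\mu\nu}+2\,\Omega\,a_{\mu\nu}b_{\mu\nu}+\Omega'\,b_\nu\partial_\mu a_{\mu\nu}\Big).
\end{equation}
The last term vanishes for a real photon. Inserting Eq.~(\ref{ab}) in the first two gives the $X$ and $\Omega$ terms of Eqs.~(\ref{Agg}) and (\ref{AgZ}).

The coefficient $X$ now contains all the two-loop diagrams and counterterms of the diphoton vertex. We also absorb in it the normalization of the external Higgs field, which is common to both decays, and the one-loop dependence on $m_h/m_i$. We will not need its value. The difference $\delta X$ is of order $m_Z^2/M^2$, so its one-loop expression in Eq.~(\ref{X1}) is sufficient.

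It remains to find $\Omega$. For constant $\eta$ the last two operators in Eq.~(\ref{Llocal}) are proportional up to a total derivative, so the $\gamma Z$ self-energy gives only one combination of $\Omega$ and $\Omega'$. In Appendix~\ref{app:two} we keep the gradient of $\eta$ and show that only the diagram with two vertices (\ref{V3}) contributes. For the general potential (\ref{potential}) the result is
\begin{equation}\label{Omega-general}
\Omega=\frac1{64\pi^2v^2}\int_0^\infty t^2dt\;{\rm Tr}\big[Q\,J^TQ\,\Delta\,J\,Y\Delta\big],
\end{equation}
where
\begin{equation}\label{QY}
Q=(t+M_0^2)^{-1},\qquad
Y_{ij}=2v^2\Lambda_{ij}\int_0^1\frac{\beta(1-\beta)\,d\beta}{m_\beta^2\,(t+m_\beta^2)^2},\qquad
m_\beta^2=\beta m_i^2+(1-\beta)m_j^2 .
\end{equation}
It is finite and does not depend on $V_4$.

For unmixed doublets the trace splits into $2\times2$ blocks. In the block of doublet $i$,
\begin{equation}
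Y=\frac{2X_i}{(t+m_i^2)^2},\qquad
QJ^TQ=\frac{J^T}{(t+m_{H_i}^2)(t+m_{A_i}^2)},\qquad
\Delta J\Delta=\Delta_{H_i}\Delta_{A_i}J .
\end{equation}
Since ${\rm Tr}\,J^TJ=2$ in each block, the integral is that of Eq.~(\ref{rho}), and
\begin{equation}\label{Omega}
\boxed{\ \Omega=\sum_iX_i\,\Delta\rho_i\ }
\end{equation}
for arbitrary ratios of the inert masses.

The zero at $m_{A_i}=m_i$ has a symmetry explanation. Conjugating the lower components of all doublets $\Phi_k$, together with $b_\mu\to-b_\mu$, preserves the kinetic terms and every ${\rm Re}\,\Phi_k^\dagger\Phi_l$. If the potential depends only on these real parts, $\Omega$ vanishes to all orders in the scalar couplings. This is the parity argument of Refs.~\cite{Azatov,Pomarol}. In the IDM$S_3$ it applies when $\lambda_7=2\lambda_6$ and the coupling $\lambda_2$ of Ref.~\cite{Fortes} vanishes.

We now eliminate $X$ between Eqs.~(\ref{Agg}) and (\ref{AgZ}). Using $\bar c=c_W(1-\Delta\rho/2)$ and Eq.~(\ref{numbers}), we obtain for any number of heavy inert doublets
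\begin{equation}\label{sumrule}
\kappa_{\gamma Z}=0.371\,\kappa_{\gamma\gamma}+0.583\,\kappa_W+0.046\,\kappa_f-(0.257+0.854\,\chi)\Delta\rho+0.103\,\Omega-0.0571\,\delta X,
\end{equation}
where $\chi\equiv X/{\cal A}^{\rm SM}_{\gamma\gamma}=\kappa_{\gamma\gamma}-1.283\,\kappa_W+0.283\,\kappa_f$. One may insert a measured $\kappa_{\gamma\gamma}$. For $N=1$ one may instead insert the two-loop diphoton amplitude of Ref.~\cite{ABK}, which gives the $h\to\gamma Z$ amplitude in terms of the model parameters.

In the IDM$S_3$, $\Omega$ is bounded by observables. By Eqs.~(\ref{S3}), (\ref{X1}) and (\ref{rho}), the signs of $X_i$ and $\Delta\rho_i$ do not depend on $i$, and their moduli decrease with $m_i$. If either vanishes, $\Omega=0$. Otherwise, for $m_1\leq m_2$, the fractions $p=X_1/(X_1+X_2)$ and $p'=\Delta\rho_1/\Delta\rho$ lie in $[\frac12,1)$. To this order Eq.~(\ref{Omega}) then reads
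\begin{equation}\label{theta}
\Omega=\theta\,X\Delta\rho,\qquad \theta=\tfrac12+2\big(p-\tfrac12\big)\big(p'-\tfrac12\big),\qquad \tfrac12\leq\theta<1 .
\end{equation}
The last three terms of Eq.~(\ref{sumrule}) become
\begin{equation}\label{remainder}
-\big[0.257+(0.854+0.669\,\theta)\chi\big]\Delta\rho+0.371(\bar U-1)\chi .
\end{equation}

Electroweak fits give $|\Delta\rho|<2\times10^{-3}$ (see the values quoted in Ref.~\cite{ABK}). For $m_{1,2}\geq300$ GeV we have $\bar U-1<0.0065$. If also $|\chi|\leq0.15$, which allows a change of about $30\%$ in the diphoton rate, the modulus of (\ref{remainder}) is below $1.4\times10^{-3}$. Dropping it leaves a relation that is homogeneous in the $\kappa$'s, so the production cross section and the total width cancel:
\begin{equation}\label{Rrule}
\boxed{\ \sqrt{R_{\gamma Z}}\simeq0.371\sqrt{R_{\gamma\gamma}}+0.583\sqrt{R_{WW}}+0.046\sqrt{R_{\tau\tau}}\ }
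\end{equation}
No parameter of the scalar potential appears in this relation.

The prediction from $R_{\gamma\gamma}$ alone, in contrast, does depend on the couplings at two loops. Take $\lambda_6=\lambda_7=0$, with arbitrary heavy $m_1$ and $m_2$ and arbitrary $V_4$. Equations~(\ref{kappas}) and (\ref{selfenergies}) give $\Delta\rho=\Omega=0$ and
\begin{equation}
\kappa_W=\kappa_f=1-\frac{\lambda_5}{16\pi^2}(X_1+X_2).
\end{equation}
Production and total width are rescaled equally, if the small radiative branching ratios are neglected, so $R_{\gamma V}=\kappa_{\gamma V}^2$. In the two-loop term we may set $X_1+X_2=-6.492\,(\kappa_{\gamma\gamma}-1)$. Equation~(\ref{sumrule}) becomes
\begin{equation}\label{slope2}
\frac{\sqrt{R_{\gamma Z}}-1}{\sqrt{R_{\gamma\gamma}}-1}=0.371\,\bar U+4.08\,\frac{\lambda_5}{16\pi^2}=0.371\,\bar U+0.026\,\lambda_5 .
\end{equation}

In the range $|\lambda_5|\leq0.6$ used in Ref.~\cite{Fortes}, the slope changes by less than $0.016$. For $\lambda_5=2$ the change is already as large as the whole one-loop band of Eq.~(\ref{slope1}). Table~\ref{tab} evaluates both formulas around the ATLAS diphoton result. For example, $R_{\gamma\gamma}=0.86$ with $\lambda_5=4$ corresponds to degenerate masses of roughly $0.4$ TeV. There the predicted suppression of $h\to\gamma Z$ grows from $5.3\%$ at one loop to $6.8\%$ at two loops.

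\section{Conclusions}
\label{sec:con}

We have extended the prediction of $h\to\gamma Z$ from $h\to\gamma\gamma$ to leading two-loop order, for any number of heavy inert doublets with a general $Z_2$-symmetric potential. The only two-loop quantity that is not already contained in the diphoton amplitude is $\Omega$, given by Eq.~(\ref{Omega-general}). For unmixed doublets it factorizes as $\sum_iX_i\Delta\rho_i$.

In the IDM$S_3$, the limit on $\Delta\rho$ makes $\Omega$ negligible even when the scalar couplings are large, which leads to the sum rule (\ref{Rrule}). The constant correlation of Ref.~\cite{Fortes} holds at one loop within the band (\ref{slope1}). At two loops its slope depends on the scalar couplings, as in Eq.~(\ref{slope2}).

The two-loop results assume that all inert scalars are heavy compared with $m_h$. Spectra with a light dark matter candidate are covered only by the one-loop band. The bound on (\ref{remainder}) concerns the calculated terms. It does not include two-loop terms of order $m^2/16\pi^2v^2$, or three-loop effects such as that of a modified Higgs self-coupling. The shifts we find in $R_{\gamma Z}$ are at the percent level, well below the present experimental errors, but they can be a sizeable fraction of the deviation from the SM that these models predict.

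\appendix

\section{Form factors and the one-loop band}
\label{app:ff}

For a particle of mass $m$ in the loop, let $\tau=m_h^2/4m^2$ and $\tau'=q^2/4m^2$, with $q^2=0$ or $m_Z^2$. The standard integrals~\cite{BH,Djouadi}, taken over $x,y\geq0$ and $x+y\leq1$, are
\begin{eqnarray}
I_1&=&\int\frac{4xy\,dx\,dy}{1-4xy\tau-4x(1-x-y)\tau'}
=-\frac1{2(\tau-\tau')}+\frac{f(\tau)-f(\tau')+2\tau'[g(\tau)-g(\tau')]}{2(\tau-\tau')^2},\nonumber\\
I_2&=&\int\frac{dx\,dy}{1-4xy\tau-4x(1-x-y)\tau'}=\frac{f(\tau)-f(\tau')}{2(\tau-\tau')}.
\end{eqnarray}
For $\tau<1$ the functions are $f(\tau)=\arcsin^2\sqrt\tau$ and $g(\tau)=\sqrt{\tau^{-1}-1}\,\arcsin\sqrt\tau$. The form factors are
\begin{eqnarray}
A_0(q^2;m)&=&2I_1,\qquad A_{1/2}(q^2)=4(I_2-I_1),\nonumber\\
A_1(q^2)&=&\Big[4+\Big(1+\frac{m_h^2}{2m_W^2}\Big)\Big(2-\frac{q^2}{m_W^2}\Big)\Big]I_1-4\Big(4-\frac{q^2}{m_W^2}\Big)I_2 .\label{A1}
\end{eqnarray}
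The overall sign of ${\cal A}_{\gamma Z}$ is opposite to that of Ref.~\cite{Fortes}.

To prove that $U$ is monotonic, take $\tau<1$ and expand the integrand of $I_1$ in a geometric series. This gives $A_0(0;m)=\sum_nc_n\tau^n$ with $c_n>0$. After the substitution $y=(1-x)\beta$, the $x$ integral in each term is independent of $q^2$. With $k=m_Z^2/m_h^2$ we find
\begin{equation}
A_0(m_Z^2;m)=\sum_{n\geq0}c_nu_n\tau^n,\qquad
u_n=(n+2)\int_0^1\beta\,[\beta+(1-\beta)k]^n\,d\beta=\sum_{j=0}^n\Big(1-\frac j{n+1}\Big)k^j .
\end{equation}
The sequence $u_n$ starts at 1 and increases strictly. By the classical argument for ratios of power series~\cite{BK},
\begin{equation}
\tau\frac{dU}{d\tau}=\frac{\sum_{n>l}c_nc_l\,(n-l)(u_n-u_l)\,\tau^{n+l}}{\big(\sum_nc_n\tau^n\big)^2}>0 .
\end{equation}
Thus $U$ decreases with $m$ and tends to 1. At $m=80$ GeV the closed forms give $A_0(0;m)=0.5203$ and $A_0(m_Z^2;m)=0.5914$.

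\section{The two-loop coefficient $\Omega$}
\label{app:two}

We work in Euclidean space with constant $a_{\mu\nu}$, and with localized, slowly varying $\eta$ and $b_\mu$. The $\Omega'$ term in Eq.~(\ref{Llocal}) then vanishes. After an integration by parts, the term to be matched is
\begin{equation}\label{match}
{\cal L}_E=\frac{\Omega}{8\pi^2}\,a_{\mu\nu}\,\partial_\mu\eta\;b_\nu .
\end{equation}
We calculate the one-particle-irreducible vacuum diagrams in this background. Charged propagators depend only on $a_\mu$ and $\eta$, and neutral ones only on $b_\mu$ and $\eta$. One-loop diagrams, with or without a counterterm, therefore do not contribute to Eq.~(\ref{match}).

We first need the charged propagators. Let $r=x-y$. The free propagators are
\begin{equation}
d_i(r)=\int_0^\infty ds\,e^{-sm_i^2}\,{\cal K}_s(r),\qquad {\cal K}_s(r)=\frac{e^{-r^2/4s}}{(4\pi s)^2},
\end{equation}
and $d_0(r)=1/(4\pi^2r^2)$ for the Goldstone boson. To first order in a constant $a_{\mu\nu}$, the field only multiplies them by the phase $\exp(i\int_y^xa\cdot d\ell)$ along the straight line~\cite{Schwinger}. Consider
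\begin{equation}
P_{ij}(x,y)=\langle w_i(x)w_j^*(y)\rangle=\langle h_i^+(x)h_j^-(y)\rangle\,\langle G^+(y)G^-(x)\rangle .
\end{equation}
At $\eta=0$ the two phases cancel, so $P$ has no term linear in $a_{\mu\nu}$.

Such a term needs an insertion of $\eta$ on one of the two lines. The insertion on the Goldstone line is proportional to $m_h^2$ and is dropped in the local vertex. On the inert line we insert $\delta M_+^2=v^2\Lambda\,\eta$ at the point $y+u$. The three phases combine into the flux $\frac12a_{\mu\nu}u_\mu r_\nu$ through the triangle $(y,\,y+u,\,x)$, and
\begin{equation}\label{dP0}
\delta P_{ij}=-\frac i2\,v^2\Lambda_{ij}\,d_0(r)\,a_{\mu\nu}r_\nu\int d^4u\;u_\mu\,\eta(y+u)\,d_i(r-u)\,d_j(u).
\end{equation}

Expand $\eta(y+u)=\eta(y)+u\cdot\partial\eta+\dots$ The product ${\cal K}_s(r-u){\cal K}_{s'}(u)$ equals ${\cal K}_{s+s'}(r)$ times a normalized Gaussian in $u$. Its mean is parallel to $r$, and its variance is $2ss'/(s+s')$ in each direction. Terms proportional to $r_\mu$ vanish against $a_{\mu\nu}r_\nu$, so only the variance contributes. Set $s=\beta T$ and $s'=(1-\beta)T$, and replace $i$ by $J$. Then
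\begin{equation}\label{dP}
\delta P=-\frac12\,a_{\mu\nu}\,\partial_\mu\eta\;r_\nu\,d_0(r)\,J\,E(r),\qquad
E_{ij}(r)=2v^2\Lambda_{ij}\int_0^1d\beta\,\beta(1-\beta)\int_0^\infty dT\,T^2e^{-Tm_\beta^2}{\cal K}_T(r).
\end{equation}
The Fourier transform of $E$, as a function of the squared momentum $t$, is
\begin{equation}\label{Et}
\tilde E_{ij}(t)=4v^2\Lambda_{ij}\int_0^1\frac{\beta(1-\beta)\,d\beta}{(t+m_\beta^2)^3},\qquad\mbox{so that}\qquad t\,\tilde E=\frac d{dt}\big(t^2Y\big),
\end{equation}
with $Y$ defined in Eq.~(\ref{QY}).

We can now go through the two-loop diagrams with inert lines. They are figure-eight diagrams, with one quartic vertex, and sunset diagrams, with two cubic vertices.
\begin{enumerate}
\item A figure-eight diagram that depends on both $a_\mu$ and $b_\mu$ is a charged propagator times a neutral one, both at coincident points. Through first order in $\eta$ the charged factor has no term linear in $a_{\mu\nu}$, because the flux vanishes at $r=0$. This removes all dependence on $V_4$.
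\item Sunsets built from $h\,nn$ and $G^0nn$ do not depend on $a_\mu$.
\item The sunset built from $h\,h^+h^-$ depends on $b_\mu$ only through $\langle hh\rangle$. This propagator is even in $b_\mu$, because the quadratic action of $h$ and $G^0$ is invariant under $(G^0,b_\mu)\to(-G^0,-b_\mu)$.
\end{enumerate}
Only the sunset built from Eq.~(\ref{V3}) remains. The covariance of $w$ as a real vector is $P/2$. With $G_n=\langle n(x)n^T(y)\rangle$, its contribution to the effective action is
\begin{equation}\label{sunset}
\Gamma_2=-\frac12\int d^4x\,d^4y\,\langle V_3(x)V_3(y)\rangle
=-\frac14\int d^4x\,d^4y\;\varphi(x)\varphi(y)\,{\rm Tr}\big[G_n^TKPK\big].
\end{equation}

The factor $\delta P$ already contains $\eta$ and both derivatives of Eq.~(\ref{match}). Everywhere else we may therefore set $\varphi=v$ and take $b_\mu$ constant. To first order in $b_\mu$, the neutral inverse propagator at momentum $p$ is $p^2+M_0^2+2i(b\cdot p)J$. Hence $\delta\tilde G_n=-2i(b\cdot p)\,QJQ$, or
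\begin{equation}\label{dG}
\delta G_n=(b\cdot r)\,B(r),\qquad \tilde B(t)=\int_t^\infty dt'\,Q(t')\,J\,Q(t').
\end{equation}
Insert Eqs.~(\ref{dP}) and (\ref{dG}) in Eq.~(\ref{sunset}), use $K=2\Delta/v^2$, and average $r_\nu r_\rho\to r^2\delta_{\nu\rho}/4$. Comparison with Eq.~(\ref{match}) gives
\begin{equation}\label{Omega-r}
\Omega=\frac{\pi^2}{v^2}\int d^4r\;r^2d_0(r)\,{\rm Tr}\big[B^T\Delta\,J\,E\,\Delta\big].
\end{equation}

The integral converges absolutely, so it can be done in four dimensions. Indeed $B=O(r^{-2})$ and $E=O(1)$ at short distance, and both decay exponentially at large distance. Since $r^2d_0(r)=1/4\pi^2$, the Goldstone propagator drops out, and Parseval's identity leaves a single momentum integral:
\begin{equation}
\Omega=\frac1{64\pi^2v^2}\int_0^\infty t\,dt\;{\rm Tr}\big[\tilde B^T\Delta\,J\,\tilde E\,\Delta\big].
\end{equation}
We integrate by parts using Eq.~(\ref{Et}) and $d\tilde B^T/dt=-QJ^TQ$. The boundary terms vanish, because $t^2Y$ is bounded and zero at $t=0$, and $\tilde B\to0$ at infinity. This gives Eq.~(\ref{Omega-general}).

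We close with three checks. The first concerns the sign and size of Eq.~(\ref{Omega}). Take one doublet with $m_H=m_A\gg m_1$. The charged scalar couples with strength $\sqrt2m_H^2/v$ to $G^+$ and the complex neutral field, and this pair couples to $a_\mu+b_\mu$. The one-loop self-energy changes the kinetic term of $h^+$ into $(p-a)^2+\epsilon\,(p-a-b)^2$, where $\epsilon=m_H^2/16\pi^2v^2$ is the limit of Eq.~(\ref{rho}). The charged scalar thus couples to $a_\mu+\Delta\rho\,b_\mu$, and its loop gives $\Omega=X_1\Delta\rho$.

The second check holds for arbitrary inert masses. Insert $\eta$ on the Goldstone line instead, with coupling $m_h^2$ and Goldstone mass $m_W\ll M$. The triangle has the opposite orientation, so in Eq.~(\ref{Omega-r}) we replace $d_0E$ by $-d_1m_h^2/(48\pi^2m_W^2)$. Using $\int d^4r\,r^2d_1B=(4\pi^2)^{-1}\int t^2dt\,\tilde d_1'\tilde B'$, this adds $(m_h^2/6m_W^2)\,\Delta\rho/2\bar c$ to ${\cal A}_{\gamma Z}$. It is a contribution of the first kind, so it must already be contained in $\bar c\,A_1(m_Z^2)$. By Eq.~(\ref{A1}), the term with an explicit $m_h^2$ is
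\begin{equation}
\frac{m_h^2}{m_W^2}\,I_1\,\bar c\,\Big(1-\frac{m_Z^2}{2m_W^2}\Big)=\frac{m_h^2}{m_W^2}\,I_1\Big(\bar c-\frac1{2\bar c}+\frac{\Delta\rho}{2\bar c}\Big).
\end{equation}
The two agree, since $I_1\to1/6$ at small external momenta.

The third check concerns the coefficient $0.257$ in Eq.~(\ref{sumrule}). The operator $C_{\phi D}|S^\dagger D_\mu S|^2$, with $D_\mu$ the covariant derivative, gives $\kappa_W=\kappa_f=1-C_{\phi D}v^2/4$ and $\Delta\rho=-C_{\phi D}v^2/2$. If $\alpha$ is derived from $G_F$, $m_W$ and $m_Z$, it also gives $\delta\alpha/\alpha=\Delta\rho\,c_W^2/(1-c_W^2)$. Our formulas then yield
\begin{equation}
\frac{\delta\Gamma_{\gamma Z}}{\Gamma_{\gamma Z}}=(-0.500+0.257-1.743)\,C_{\phi D}v^2=-0.120\;C_{\phi D}\,{\rm TeV}^2 .
\end{equation}
Appendix B.4 of Ref.~\cite{Bellafronte} gives $-0.785/6.52=-0.120$ for this coefficient.

\begin{table}[!h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}\hline
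 & & $R_{\gamma Z}$, one loop & \multicolumn{3}{c|}{$R_{\gamma Z}$, two loops}\\ \cline{3-6}
Deviation & $R_{\gamma\gamma}$ & $m_{1,2}\geq80$ GeV & $\lambda_5=-1$ & $\lambda_5=2$ & $\lambda_5=4$\\ \hline
$+1\sigma$ & 1.14 & 1.051--1.058 & 1.047 & -- & -- \\
$0\sigma$  & 1.04 & 1.015--1.017 & 1.014 & -- & -- \\
$-1\sigma$ & 0.95 & 0.979--0.981 & -- & 0.979 & 0.976 \\
$-2\sigma$ & 0.86 & 0.940--0.947 & -- & 0.940 & 0.932 \\ \hline
\end{tabular}
\caption{$R_{\gamma Z}$ in the IDM$S_3$ for $R_{\gamma\gamma}=1.04^{+0.10}_{-0.09}$~\cite{ATLASgg}, with no invisible Higgs decays. The one-loop band is Eq.~(\ref{slope1}), and its end closest to 1 is the heavy-mass limit. The two-loop columns are Eq.~(\ref{slope2}), for $\lambda_6=\lambda_7=0$, in the same limit $\bar U=1$. A dash means that this sign of $\lambda_5$ does not give that value of $R_{\gamma\gamma}$.}
\label{tab}
\end{table}

\end{document}
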